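\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\dep}{dep}
\newcommand{\G}{\mathbf{G}}
\newcommand{\AG}{\mathbf{Ad(G)}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\QI}{\mathcal{QI}}
\newcommand{\AH}{\Aut_{\mathrm{Hd}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\pp}{\partial\phi}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Quasi-isometric rigidity without quasiflats]
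{Quasi-isometric rigidity of higher rank $S$-arithmetic lattices without quasiflats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wortman's theorem on the quasi-isometries of
$S$-arithmetic lattices in semisimple groups without rank one factors.
One argument covers cocompact and non-cocompact lattices over all global
fields. It uses no quasiflats theorem, no structure theory of asymptotic
cones, and no rigidity theorem for unipotent flows.
\end{abstract}

\maketitle

\section{Introduction}

When every simple factor of a semisimple group has rank at least two, the
quasi-isometries of its irreducible lattices come from automorphisms of the
group. Kleiner--Leeb \cite{KL} proved this for cocompact lattices, and
Eskin--Farb \cite{EF} found another proof for real groups. Non-cocompact
lattices in real groups were treated by Eskin \cite{Es} and then by Dru\c{t}u
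\cite{Dr}. Wortman \cite{W2} extended Eskin's method to all $S$-arithmetic
lattices of this kind, among them $\mathbf{SL}_3(\mathbb{Z}[1/p])$ and
$\mathbf{SL}_3(\mathbb{F}_q[t])$.

Each of these proofs first determines the shape of a quasi-isometrically
embedded flat, either in the space or in its asymptotic cones. We avoid that
step by averaging. An invariant measure on a space of quasi-isometries
produces a linear map of a flat, and counting walls shows that this linear
map preserves a Weyl chamber. The boundary function comes from that fact.

\head{Notation for the theorem}
Let $K$ be a global field, $S$ a finite nonempty set of places that includes
the archimedean ones, and $\OS$ the ring of $S$-integers. Let $\G$ be a
connected simple $K$-group, where simple means absolutely almost simple. It is
\emph{placewise not rank one} if its $K_v$-rank differs from $1$ for each
$v\in S$. Write $G$ for the product of the adjoint groups $\AG(K_v)$ over
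those $v\in S$ at which $\G$ is isotropic, and $\Aut(G)$ for its group of
topological automorphisms. The automorphisms that commensurate the image of
$\G(\OS)$ form the subgroup $\Comm(\G(\OS))$. The quasi-isometry group is
denoted by $\QI$. Its topology needs some care and is specified in Section 3.

\begin{theorem}\label{main}
Let $\G$ be placewise not rank one.
\begin{enumerate}
\item[(i)] If $\G$ is $K$-isotropic, then
$\QI(\G(\OS))\cong\Comm(\G(\OS))$ as topological groups. This subgroup of
$\Aut(G)$ is countable and has measure zero.
\item[(ii)] If $\G$ is $K$-anisotropic, then $\QI(\G(\OS))\cong\Aut(G)$ as
topological groups.
\end{enumerate}
\end{theorem}

\head{Bibliographic note}
The theorem is known, and what we contribute is the proof. It contains all
three parts of the main theorem of \cite{W2}. For isotropic groups over
function fields, \cite{W2} gives only inclusions
$\Comm\hookrightarrow\QI\hookrightarrow\Aut(G)$ with image of measure zero.
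Wortman later obtained equality in an appendix to Einsiedler--Mohammadi
\cite{EM}, using their orbit closure theorem. Part (ii) is due to
Kleiner--Leeb. We reprove it and do not use it.

\head{Comparison with earlier proofs}
The proof in \cite{W2} needs the quasiflats with holes theorem \cite{W1},
Eskin's analysis of the images of walls and chambers, a continuity theorem for
the boundary function near faces, and Ratner's theorem. Fisher--Nguyen
\cite{FN}, building on \cite{FW}, considerably simplified the passage from
quasiflats to flats for real lattices. They still rely on the structure of
bi-Lipschitz flats in asymptotic cones and on Ratner's theorem. Kleiner--Lang
\cite{KLa} approach quasiflats through geometric measure theory.

None of these results is used here. The only theorem of coarse geometry that
we quote is that of Lubotzky--Mozes--Raghunathan \cite{LMR}, which is also the
starting point of the earlier proofs for non-cocompact lattices. The other
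tools are Birkhoff's theorem, invariance of domain, and the classical facts
about algebraic groups listed in Section 3.

\head{Ideas taken from elsewhere}
Gromov \cite{Gr} regarded a space of quasi-isometries as a dynamical system,
and Shalom \cite{Sh} used invariant measures on it to study amenable groups.
Averaging a measure while keeping an exponent is a device of
Brown--Fisher--Hurtado \cite{BFH}. The passage from all invariant measures to
every starting point follows Furstenberg--Kifer \cite{FK}, and the correlation
estimate in Lemma \ref{lln} is that of Chaika--Eskin \cite{CE}. Lemmas
\ref{product} and \ref{track} are variants of the criteria for regular
sequences in \cite{Ka,PW}.

Generic flats are used as in \cite{Es,Dr}, and reading incidence from coarse
intersections of chambers goes back to Mostow \cite{Mo}. Moving a countable
building into the domain of the boundary function is Wortman's idea
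\cite{W2}. Lemma \ref{tits} is Tits' rigidity theorem \cite[4.1.1]{Ti}, whose
method also appears in \cite{FN}. Section 6 is in the spirit of Schwartz's use
of horoballs \cite{Sch}.

\section{Definitions}

\head{Groups}
Let $S'\subseteq S$ be the set of places at which $\G$ is isotropic. We assume
$S'\neq\emptyset$, since otherwise the theorem is trivial. With
$\widetilde\G$ the simply connected cover of $\G$, put
\[
H=\prod_{v\in S'}\widetilde\G(K_v),\qquad \Gamma=\widetilde\G(\OS),\qquad
\Lambda=\AG(\OS).
\]
Let $G^+$ be the image of $H$ in $G$, and let $m$ be the invariant probability
measure on $\Gamma\backslash H$.

\head{The space and a flat}
Let $X$ be the product of the symmetric spaces and Bruhat--Tits buildings of
the factors of $G$, metrized so that $\Aut(G)$ acts by isometries. Fix a point
$o\in X$ that is a special vertex in each building. Its stabilizer in $H$ is
denoted by $\mathfrak K$. Write $|p|=d(o,p)$ and $|g|=|go|$.

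In each factor of $H$ choose a maximal split torus whose flat passes through
$o$. The product $\cA$ of these flats is a Euclidean vector space with origin
$o$, say of dimension $r$. Choose $t_v\in K_v^\times$ with $|t_v|_v\ne1$. The
values at $t_v$ of the cocharacters of the tori generate a group
$A\cong\mathbb Z^r$, which we identify with the lattice $Ao\subseteq\cA$.

\head{Roots and height}
We view the indivisible roots $\alpha$ as linear forms on $\cA$, normalized so
that conjugation by $a\in A$ scales the root space of $\alpha$ by
$e^{-\alpha(a)}$. Let $U_\alpha<H$ be the root group. Each \emph{wall}
$\ker\alpha$ is spanned by its points in $A$. Choose positive roots, and let
\[
\tau(v)=\min\{\alpha(v):\alpha\text{ simple}\},\qquad
\cA^+=\{\tau>0\},\qquad A^+=A\cap\cA^+ .
\]
The function $\tau$ is superadditive. We scale the metric so that the roots
have norm at most $1$, which makes $\tau$ $1$-Lipschitz.

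Let $N$ be generated by the positive root groups, so that conjugation by
$a\in A^+$ contracts $N$. Every $p\in X$ has the form $n\,h(p)$ with $n\in N$
and a unique $h(p)\in\cA$. The \emph{height} $h:X\to\cA$ is $1$-Lipschitz and
satisfies $h(nap)=a+h(p)$. The solvable group $R=AN$ acts properly and
cocompactly on $X$. We also have $X=\mathfrak K\,\overline{\cA^+}$.

\head{The boundary}
Let $\cB$ be the spherical building at infinity of $X$ and $\hX$ its compact
space of chambers. Null sets in $\hX$ are those of the $\mathfrak K$-invariant
probability measure $\nu$. Let $c_+$ be the chamber determined by $\cA^+$. The
map $n\mapsto nc_+$ is injective on $N$, and it identifies the class of Haar
measure with the class of $\nu$.

For $c\in\hX$, let $W(c)\subseteq X$ be the closed Weyl chamber from $o$ to
$c$. The Euclidean cone $\cC$ over $\cB$ is a union of copies $C(c)$ of the
$W(c)$. Two of them meet in the cone over their common face, and the interior
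of each is open in $\cC$. Because any two chambers lie in an apartment,
\begin{equation}\label{cone}
d_{\cC}(p,q)=d(p,q)+O_{c,c'}(1)\qquad\big(p\in W(c),\ q\in W(c')\big).
\end{equation}
For the same reason, if $g\in H$ and $c\ne gc_+$, then
\begin{equation}\label{apart}
d\big(gv,W(c)\big)\ge\tau(v)-O_{g,c}(1)\qquad(v\in\cA^+).
\end{equation}

A \emph{subbuilding} will mean a subcomplex $\cB_0$ that is a union of
apartments, contains an apartment through any two of its chambers, and has at
least three chambers on each of its panels. Any countable set of chambers lies
in a countable subbuilding invariant under a given element of $H$: adjoin the
required apartments, chambers and translates, and repeat. An \emph{embedding}
$\cB_0\to\cB$ is a map of chambers that preserves Weyl distance up to a fixed
automorphism of the Coxeter diagram.

\head{Quasi-isometries}
For $\kappa\ge1$, let $\cQ=\cQ_\kappa$ be the space of $(\kappa,\kappa)$
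quasi-isometric embeddings $\phi:\Gamma o\to X$, with the compact-open
topology. Here $\Gamma o$ has the metric restricted from $X$. Let
$\cQ^0\subseteq\cQ$ consist of the maps whose image is at finite Hausdorff
distance from $\Gamma o$.

Put $\delta(p)=d(p,\Gamma o)$. We extend $\phi\in\cQ$ to $X$ by first moving
each point to a nearest point of $\Gamma o$, in a Borel way. Whichever nearest
points are used,
\begin{equation}\label{qi}
\begin{gathered}
\kappa^{-1}d(p,q)-E\le d(\phi(p),\phi(q))\le\kappa\, d(p,q)+E,\\
\text{where }E=\kappa\big(1+\delta(p)+\delta(q)\big).
\end{gathered}
\end{equation}
For $x\in H$ we write $\phi(x)=\phi(xo)$ and $\delta(x)=\delta(xo)$. Thus
$\delta$ is a proper continuous function on $\Gamma\backslash H$.

\section{Notes}

\head{Results that we quote}
Apart from the reduction theory stated in Section 6, we use the following.

\begin{enumerate}
\item[(A)] The groups $\Gamma$ and $\Lambda$ are irreducible lattices in $H$
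and $G$, cocompact exactly when $\G$ is $K$-anisotropic. Both $\Gamma$ and
$\G(\OS)$ map to $G$ with finite kernel and with image commensurable to
$\Lambda$ \cite[I.3]{Mar}.

\item[(B)] The group $\Gamma$ is finitely generated, and
$\gamma\mapsto\gamma o$ is a quasi-isometric embedding \cite{LMR}.

\item[(C)] The group $H$ is generated by the $U_\alpha$ and has property (T)
\cite[I.2.3, III.5]{Mar}.

\item[(D)] The \emph{root group} of a half-apartment is the group of
automorphisms of $\cB$ that fix every chamber having a panel in the
half-apartment but not in its boundary. It lies in $G^+$ and is simply
transitive on the apartments containing the half-apartment. For the halves of
the boundary of $\cA$, these groups are the $U_\alpha$ \cite[Chapter 7]{AB}.

\item[(E)] The subgroup $G^+$ is closed in $G$, and its topological
automorphisms extend uniquely to $G$. An element of $\Aut(G)$ permutes the
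factors, and on each factor it is a topological field isomorphism followed by
an isomorphism of algebraic groups \cite{BT}. (Noncentral isogenies do not
occur, as local fields of positive characteristic are imperfect.) In
particular, $\Aut(G)$ acts continuously and properly on $X$ and faithfully on
$\hX$.
\end{enumerate}

\head{The topology in Theorem \ref{main}}
By (A) and (B), $\QI(\G(\OS))$ is the union of the spaces $\cQ^0_\kappa$
modulo bounded distance. We give it the quotient topology from the disjoint
union of these spaces. We give $\Comm(\G(\OS))$ the subspace topology from
$\Aut(G)$.

The December 2004 version of \cite{W2} speaks of the quotient of the
compact-open topology without fixing constants. Read literally, that topology
is indiscrete, because a quasi-isometry can be changed on any finite set
without changing its class. Our definition yields the topology described in
the examples of that paper.

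\head{Generic flats}
We record a well-known consequence of (C). The use of property (T) to bound
the cusps can be found in \cite{dlS}, for example.

\begin{lemma}\label{cusp}
Each $a\in A^+$ acts ergodically on $\Gamma\backslash H$. The function
$\delta$ is in $L^2(m)$, and for a.e.\ $x\in H$ we have $\delta(xb)=o(|b|)$ as
$b\to\infty$ in $A$.
\end{lemma}

\begin{proof}
Each root group is contracted by $a$ or by $a^{-1}$. So by Mautner's lemma an
$a$-invariant vector in $L^2(m)$ is $H$-invariant.

Property (T) gives $t_0,\eta>0$ such that any set $Y$ with $m(Y)\le1/2$
satisfies $m(Yg\cup Y)\ge(1+\eta)m(Y)$ for some $g$ with $|g|\le t_0$. Taking
$Y=\{\delta>t\}$, we get $m\{\delta>t-t_0\}\ge(1+\eta)\,m\{\delta>t\}$ for
large $t$. Hence $m\{\delta>t\}$ decays exponentially. This gives
$\delta\in L^2(m)$, and Borel--Cantelli gives the last claim.
\end{proof}

\section{Outline}

\head{Completing the boundary function}
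Proposition \ref{boundary} says that each $\phi\in\cQ$ sends almost every Weyl
chamber sublinearly close to a Weyl chamber, with one uniform estimate.
Assuming this, Section 5 shows that for $\phi\in\cQ^0$ the resulting function
$\pp$ conjugates root groups to root groups. So it is an automorphism of $G$,
and the uniform estimate puts $\phi$ at bounded distance from that
automorphism.

\head{Automorphisms that coarsely preserve the lattice}
In the isotropic case, such an automorphism preserves the rays that leave the
lattice at the greatest possible speed. Section 6 deduces that it is a
commensurator.

\head{Constructing the boundary function}
Sections 7 and 8 prove Proposition \ref{boundary}, and they use no other
result of Sections 5 and 6. The image of a ray follows a Weyl chamber if its
height drifts into $\cA^+$. Section 7 shows that, along almost every ray, the
drift is controlled by $R$-invariant measures on a space of quasi-isometries.
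Section 8 shows that the drift of an ergodic measure is a linear map
preserving $\cA^+$.

\section{Completing the boundary function}

\head{Good chambers}
Let $\phi\in\cQ$. A chamber $c$ is \emph{good} if there is a chamber $c'$ with
\[
\delta(p)+d\big(\phi(p),W(c')\big)=o(|p|)\qquad
\text{as $p\to\infty$ in $W(c)$.}
\]
For such a pair, define $f_t:C(c)\to C(c')$ by projecting $\phi(tp)$ to
$W(c')$ and dividing by $t$. By \eqref{qi}, $f_t$ is $\kappa$-Lipschitz up to
an error that tends to $0$ on bounded sets as $t\to\infty$. Given countably
many pairs $(c,c')$, the Arzel\`a--Ascoli argument provides a sequence
$t\to\infty$ along which all these maps converge. By \eqref{cone} and
\eqref{qi}, the limits fit together into a $\kappa$-bi-Lipschitz map
\begin{equation}\label{limit}
f:\bigcup_c C(c)\longrightarrow\cC,\qquad f(C(c))\subseteq C(c').
\end{equation}

In particular $c$ determines $c'$, since $C(c)$ has no bi-Lipschitz embedding
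in the cone over a proper face. We write $c'=\pp(c)$. The function $\pp$ is
unchanged by bounded perturbations of $\phi$, and
\[
\partial(\psi\circ\phi\circ\gamma)=\psi\circ\pp\circ\gamma\qquad
(\psi\in\Aut(G),\ \gamma\in\Gamma).
\]

Define the \emph{shadow} of a point $p\in X$ by
\[
\Sh_D(p)=\{nc_+ : n\in N,\ d(p,n\cA)\le D\}.
\]
The next statement is proved in Section 7.

\begin{proposition}\label{boundary}
There is a constant $D=D(\kappa)$ with the following property. For every
$\phi\in\cQ$, almost every chamber is good, $\pp$ is measurable, and
\[
\nu\{c:\pp(c)\in\Sh_D(\phi(o))\}\ge1/2 .
\]
\end{proposition}

Suppose that $a\in A$ and $d(p,ao)\le D_1$. If $d(p,n\cA)\le D$, then
$d(ao,nao)\le2(D+D_1)$ because $h$ is $1$-Lipschitz. Therefore
\begin{equation}\label{shadow}
\Sh_D(p)\subseteq aBa^{-1}c_+ ,
\end{equation}
where the compact set $B\subseteq N$ depends only on $D+D_1$.

\begin{lemma}\label{dense}
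If $\phi\in\cQ^0$ and $O\subseteq\hX$ is open and nonempty, then
$\pp^{-1}(O)$ has positive measure.
\end{lemma}

\begin{proof}
Fix $a\in A^+$. By Poincar\'e recurrence there is $y\in H$ with $yc_+\in O$
and with $\delta(ya^k)$ bounded along a sequence $k\to\infty$. For these $k$,
choose $\gamma_k\in\Gamma$ with $\phi(\gamma_ko)$ at bounded distance from
$ya^ko$. Apply Proposition \ref{boundary} and \eqref{shadow} to
$y^{-1}\phi\gamma_k$. We find that $\pp$ sends a set of positive measure into
$ya^kBa^{-k}c_+$, which lies in $O$ for large $k$.
\end{proof}

\head{Countable subbuildings}
On good chambers, $\pp$ respects the structure of the building.

\begin{lemma}\label{embed}
If all chambers of a countable subbuilding $\cB_0$ are good, then $\pp$ is an
embedding of $\cB_0$.
\end{lemma}

\begin{proof}
Form the map $f$ of \eqref{limit} from the chambers of $\cB_0$. We claim that
$f(C(c))=C(c')$ for each $c$, where $c'=\pp(c)$.

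Suppose that a boundary point $p$ of $C(c)$ maps to the interior of $C(c')$.
That interior is open in $\cC$, so after moving $p$ slightly we may assume it
lies in the open cone over a panel. Let $c_1$ and $c_2$ be two more chambers
of $\cB_0$ on this panel. Near $p$ the set $C(c)\cup C(c_1)$ is an
$r$-manifold. By invariance of domain, its image contains a neighborhood of
$f(p)$. That neighborhood also contains images of interior points of $C(c_2)$,
which contradicts injectivity.

So $f$ sends the boundary of $C(c)$ into the boundary of $C(c')$. By
invariance of domain, the image of the interior of $C(c)$ is an open subset of
the interior of $C(c')$. It is also closed there, since $f(C(c))$ is complete.
The claim follows.

Consequently $f$ maps $C(c)\cap C(c_1)$ onto $C(\pp(c))\cap C(\pp(c_1))$ for
any two chambers of $\cB_0$. As $f$ preserves dimension, it takes panels to
panels and hence faces to faces. So $\pp$ comes from an injective simplicial
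map $\cB_0\to\cB$. By gallery connectedness, this map changes types by a
single permutation $\pi$.

Let $(m_{st})$ be the Coxeter matrix. A closed gallery of length $2m_{st}$
with alternating types $s,t$ goes to one with alternating types $\pi s,\pi t$.
Thus $m_{\pi s,\pi t}\le m_{st}$, and summing over $s,t$ forces equality. So
$\pi$ is a diagram automorphism, and galleries of reduced type go to galleries
of the corresponding reduced type.
\end{proof}

\begin{lemma}[Tits]\label{tits}
Two embeddings $\cB_0\to\cB$ are equal if they agree on a chamber $c$, on its
neighbors in $\cB_0$, and on a chamber opposite $c$.
\end{lemma}

\begin{proof}
The embeddings induce the same diagram automorphism. Call a chamber
\emph{stable} if they agree on it and on its neighbors. Projection is a
bijection between opposite panels, and embeddings commute with it. So a
chamber opposite a stable chamber is stable as soon as the embeddings agree on
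it. In particular there is a pair $c,d$ of opposite stable chambers.

Let $c_1$ be a neighbor of $c$. Panels have at least three chambers, so some
$d_1$ equal or adjacent to $d$ is opposite both $c$ and $c_1$. Then $d_1$ is
stable, and therefore so is $c_1$. Continue along galleries with the pair
$c_1,d_1$.
\end{proof}

\head{Root groups give an automorphism}
We can now identify $\pp$ without first proving that it is continuous.

\begin{proposition}\label{auto}
If $\phi\in\cQ^0$, then $\pp$ agrees a.e.\ with some $\psi\in\Aut(G)$.
\end{proposition}

\begin{proof}
Consider the group
\[
J=\{(g,g')\in H\times G^+ : \pp(gc)=g'\pp(c)\text{ for a.e.\ }c\}.
\]
It is closed, because translation of a measurable function is continuous in
measure. It meets $1\times G^+$ trivially by Lemma \ref{dense}. We show that
it projects onto $H$.

Let $\Sigma$ be the boundary of $\cA$, let $\alpha$ be a root, and let
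$\Sigma_\alpha\subseteq\Sigma$ be the half-apartment with root group
$U_\alpha$. Some chamber $c_\alpha$ of $\Sigma_\alpha$ has no panel on the
boundary of $\Sigma_\alpha$. Indeed, every root is conjugate to a dominant
root, and a dominant root is not simple when no factor has rank one.

Fix $u\in U_\alpha$ and $c\in\hX$. Take a countable $u$-invariant subbuilding
$\cB_0$ containing $\Sigma$ and $c$. For a.e.\ $g\in H$, all chambers of
$g\cB_0$ are good. Then $f_1=\pp\circ g$ and $f_2=\pp\circ gu$ are embeddings
of $\cB_0$ by Lemma \ref{embed}. They agree on $\Sigma_\alpha$ and on the
neighbors of $c_\alpha$, since $u$ fixes these chambers.

By (D), a unique element $g'$ of the root group of $f_1(\Sigma_\alpha)$ takes
$f_1(\Sigma)$ to $f_2(\Sigma)$. It depends measurably on $(g,u)$, and it does
not depend on $c$. It fixes $f_1(c_\alpha)$ and its neighbors. Lemma
\ref{tits} now gives $g'f_1=f_2$, so
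\[
\pp(guc)=g'\,\pp(gc).
\]
By Fubini's theorem, for a.e.\ $g$ and a.e.\ $u$ this holds for a.e.\ $c$,
which means that $(gug^{-1},g')\in J$. A conull subgroup of $U_\alpha$ is all
of $U_\alpha$. So for a.e.\ $g$ the projection of $J$ contains
$gU_\alpha g^{-1}$ for every $\alpha$. By (C), the projection is $H$.

Thus $J$ is the graph of a homomorphism $\rho:H\to G^+$, which is continuous
by the open mapping theorem. The function $g\mapsto\rho(g)^{-1}\pp(gc_+)$ is
a.e.\ invariant under each left translation, so it is a.e.\ equal to a
constant $c_0$. If $q\in H$ fixes $c_+$, then comparing $g$ with $gq$ shows
that $\rho(q)$ fixes $c_0$. Hence
\[
\theta(gc_+)=\rho(g)c_0
\]
defines a continuous $\rho$-equivariant map $\theta:\hX\to\hX$ that equals
$\pp$ a.e.

The image of $\theta$ is compact, so $\theta$ is onto by Lemma \ref{dense}.
For any countable subbuilding $\cB_0$, Lemma \ref{embed} shows that $\theta$
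is an embedding of almost every $g\cB_0$, and so of $\cB_0$ by equivariance.
Therefore $\theta$ is an automorphism of $\cB$. By (D) it permutes the root
groups, so it normalizes $G^+$. It acts on $G^+$ through $\rho$, hence
continuously. By (E) this action extends to some $\psi\in\Aut(G)$. Finally
$\psi=\theta$ on $\hX$, since a chamber is determined by its stabilizer in
$G^+$.
\end{proof}

\head{Bounded distance}
Let $\AH$ be the group of all $\psi\in\Aut(G)$ for which $\psi(\Gamma o)$ is at
finite Hausdorff distance from $\Gamma o$.

\begin{proposition}\label{iso}
In Proposition \ref{auto}, the distance between $\phi$ and $\psi$ on
$\Gamma o$ is bounded in terms of $\kappa$. The assignment $\phi\mapsto\psi$
induces an isomorphism of topological groups $\QI(\G(\OS))\cong\AH$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$ and put $\phi_1=\gamma^{-1}\psi^{-1}\phi\gamma\in\cQ$.
Then $\partial\phi_1$ is a.e.\ the identity, and we must bound $|\phi_1(o)|$.
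Choose $k\in\mathfrak K$ with $k\phi_1(o)\in\overline{\cA^+}$, and choose
$a\in A^+$ at uniformly bounded distance from this point. The boundary
function of $k\phi_1$ is $k$, which preserves $\nu$. So Proposition
\ref{boundary} and \eqref{shadow} give $\nu(aBa^{-1}c_+)\ge1/2$. The Haar
measure of $aBa^{-1}$ tends to $0$ as $a\to\infty$ in $A^+$, and $\nu$ is
absolutely continuous. Hence $|a|$ is bounded, as required.

The boundary function of $\psi|_{\Gamma o}$ is $\psi$, so distinct
automorphisms are at infinite distance on $\Gamma o$. It follows that
$\phi\mapsto\psi$ induces a group isomorphism onto $\AH$. Its inverse
$\psi\mapsto\psi|_{\Gamma o}$ is continuous.

Now let $\phi_i\to\phi$ in $\cQ^0_\kappa$. By the uniform bound and properness,
the corresponding $\psi_i$ lie in a compact subset of $\Aut(G)$. Each of their
limit points is at finite distance from $\phi$, so it equals $\psi$. Thus
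$\psi_i\to\psi$.
\end{proof}

\section{Automorphisms that coarsely preserve the lattice}

\head{Anisotropic groups}
If $\G$ is $K$-anisotropic, then $\Gamma o$ is at finite Hausdorff distance
from $X$. So $\AH=\Aut(G)$, and Theorem \ref{main}(ii) follows from
Proposition \ref{iso}.

\head{Reduction theory}
For the rest of this section $\G$ is $K$-isotropic, so $S'=S$. We may take
$\G$ adjoint. Choose a maximal $K$-split torus $\mathbf T$ and a minimal
$K$-parabolic subgroup containing it, with unipotent radical $\mathbf U$. Let
$T^+$ be the set of $t\in\prod_{v\in S}\mathbf T(K_v)$ such that
$|\alpha(t_v)|_v\ge1$ for all $v$ and all roots $\alpha$ of $\mathbf T$ in
$\mathbf U$. Reduction theory \cite{Bo,Ha,Sp} gives a finite set
$\Xi\subseteq\G(K)$ and a compact set $\Omega\subseteq G$ with
\begin{equation}\label{siegel}
G=\Lambda\,\Xi\,T^+\,\Omega .
\end{equation}
This is the covering by Siegel sets, with their unipotent and anisotropic
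parts absorbed into $\Omega$.

Let $V=\bigwedge^{\dim\mathbf U}\mathrm{Lie}(\G)$. Choose a $K$-basis of $V$
made of weight vectors, one of which, $w_0$, spans the top exterior power of
$\mathrm{Lie}(\mathbf U)$. Give each $V(K_v)$ the maximum norm for the
normalized absolute value. For $w\in\prod_{v\in S}V(K_v)$ let $\|w\|$ be the
product of the norms of the components, and for $g\in G$ let $\|g\|$ be the
product of the operator norms. The weight of $w_0$ is the highest one, so
$\|tw_0\|=\|t\|$ for $t\in T^+$. The \emph{line} of $w$ will mean the tuple
$(K_vw_v)_{v\in S}$.

We enlarge $\Xi$ so that only the identity of $G$ fixes the line of $\xi w_0$
for every $\xi\in\Xi$. This is possible because $\G(K)$ is Zariski dense: the
stabilizers of all these lines for $\xi\in\G(K)$ intersect in a proper normal
subgroup of $\G$, and finitely many of them have the same intersection.

Put $\cW=\Lambda\Xi w_0$ and
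$\dep_\Lambda(y)=\inf_{\lambda\in\Lambda}\|\lambda^{-1}y\|$. With $M$ denoting
various constants, we have two facts.
\begin{enumerate}
\item[(a)] The norm is bounded away from $0$ on $\cW$, and the elements of
$\cW$ of norm below any given bound have only finitely many lines.
\item[(b)] For each $y\in G$ there is $w\in\cW$ with
$\|y^{-1}w\|\le M/\dep_\Lambda(y)$.
\end{enumerate}
For (a), the vectors in $\cW$ are $K$-rational with bounded denominators. So
their projective heights are $O(\|w\|)$, and Northcott's theorem applies. For
(b), write $y=\lambda\xi t\omega$ by \eqref{siegel} and take
$w=\lambda\xi w_0$. Then $\dep_\Lambda(y)\le M\|t\|$ and
$\|y^{-1}w\|\le M/\|t\|$.

\begin{proposition}\label{comm}
If $\G$ is $K$-isotropic, then $\AH=\Comm(\G(\OS))$.
\end{proposition}

\begin{proof}
Commensurators clearly lie in $\AH$. Conversely, let $\psi\in\AH$ and put
$\Lambda'=\psi(\Lambda)$. There is a compact set $\Omega'\subseteq G$ with
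$\Lambda\subseteq\Lambda'\Omega'$ and $\Lambda'\subseteq\Lambda\Omega'$. In
particular $\dep_\Lambda\le M\dep_{\Lambda'}$. By (E), $\psi$ acts on
$\prod_vV(K_v)$, permuting the factors semilinearly and changing norms by a
bounded factor. So (a) and (b) also hold for $\Lambda'$ and $\cW'=\psi(\cW)$.

Fix $t\in T^+$ for which all the defining inequalities are strict. Given
$\lambda\in\Lambda$, write $\lambda=\lambda'\omega$ with $\lambda'\in\Lambda'$
and $\omega\in\Omega'$. We will see that only finitely many $\omega$ occur.

Let $\xi\in\Xi$ and $k\ge1$. Testing operators on $w_0$ and using (a) gives
$\dep_\Lambda(\lambda\xi t^k)\ge\|t^k\|/M$. Hence
\[
\dep_{\Lambda'}(\omega\xi t^k)=\dep_{\Lambda'}(\lambda\xi t^k)\ge\|t^k\|/M .
\]
By (b) there is $w_k\in\cW'$ with
\begin{equation}\label{short}
\|t^{-k}(\omega\xi)^{-1}w_k\|\le M/\|t^k\| .
\end{equation}
This bounds $\|w_k\|$ independently of $k$ and $\lambda$. By (a), the line of
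$w_k$ belongs to a finite set $\mathcal L$ that does not depend on $\lambda$.

Some line in $\mathcal L$ occurs for infinitely many $k$. Let $w$ span its
image under $(\omega\xi)^{-1}$. By \eqref{short} and the lower bound in (a),
the product
\[
\prod_{v\in S}\frac{\|t_v^k\|_v\,\|t_v^{-k}w_v\|_v}{\|w_v\|_v}
\]
is bounded along these $k$. Each factor is at least $1$, and it tends to
infinity unless $w_v$ is a multiple of $w_0$. So the line of $\omega\xi w_0$
belongs to $\mathcal L$.

This holds for every $\xi\in\Xi$, and these lines determine $\omega$. Thus
$\Lambda$ lies in finitely many cosets $\Lambda'\omega$, and
$\Lambda\cap\Lambda'$ has finite index in $\Lambda$. It is then a lattice, so
it has finite index in $\Lambda'$ too.
\end{proof}

A commensurator restricts to an isomorphism between finite index subgroups of
the finitely generated group $\Lambda$. There are countably many such
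isomorphisms. Each determines a class in $\QI(\G(\OS))$, and so comes from at
most one commensurator. Hence $\Comm(\G(\OS))$ is countable, and it is null in
the nondiscrete group $\Aut(G)$. With Propositions \ref{iso} and \ref{comm},
this gives Theorem \ref{main}(i).

\section{Constructing the boundary function}

It remains to prove Proposition \ref{boundary}. We fix $\kappa$.

\head{Sequences whose height drifts}
In the next two lemmas, $p_j=n_j\,h(p_j)$ is a sequence in $X$, with
$n_j\in N$ and $j=0,1,\dots$.

\begin{lemma}\label{product}
There is a constant $C_1=C_1(X)$ with the following property. Suppose that
$T\ge1$ and that each step of a finite or infinite sequence satisfies
\[
\tau\big(h(p_j)-h(p_0)\big)\ge C_1\,d(p_j,p_{j+1})+2\log(j+1)-T .
\]
Then $d(p_0,n_j\,h(p_0))\le C_1T$ for all $j$. If the sequence is infinite,
then $n_j$ converges.
\end{lemma}

\begin{proof}
Represent the factors of $H$ faithfully by matrices in bases of weight
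vectors. In this proof, $\|\cdot\|$ is the largest absolute row sum over all
the factors. For $u\in N$ we have $\log\|u-1\|\le O(1+|u|)$, and
\[
\|aua^{-1}-1\|\le e^{-\tau(a)}\|u-1\|\qquad(a\in A,\ \tau(a)\ge0).
\]

Choose $a_j\in A$ at uniformly bounded distance from $h(p_j)$, and put
$u_j=a_j^{-1}n_j^{-1}n_{j+1}a_j$. Then $|u_j|\le2d(p_j,p_{j+1})+O(1)$. Choose
$b\in A$ with $|b|=O(T)$ such that $\tau(b)$ exceeds $T$ by a large constant,
and let $g=ba_0^{-1}$. If $C_1$ is large enough, the hypothesis gives
\[
\|g\,n_j^{-1}n_{j+1}\,g^{-1}-1\|=\|(ga_j)u_j(ga_j)^{-1}-1\|\le(j+1)^{-2}.
\]
The partial products $g\,n_0^{-1}n_j\,g^{-1}$ are therefore uniformly bounded
and convergent. Hence $d(n_0a_0o,n_ja_0o)\le2|b|+O(1)=O(T)$.
\end{proof}

\begin{lemma}\label{track}
For each $s>0$ there are $\e_0,C_2>0$ with the following property. Suppose
that $\e\le\e_0$, that $T\ge1$, and that for all $0\le k\le j<\infty$,
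\begin{equation}\label{drift}
d(p_j,p_{j+1})\le\e j+T,\qquad
\tau\big(h(p_j)-h(p_k)\big)\ge s(j-k)-\e j-T .
\end{equation}
Then $n_j$ converges to some $n\in N$, and
$d(p_k,n\,h(p_k))\le C_2(\e k+T)$ for all $k$.
\end{lemma}

\begin{proof}
Take $\e_0=s/(2C_1+2)$. Write $\e j=\e(j-k)+\e k$, and note that
$2\log(i+1)-si/2$ is bounded above for $i\ge0$. So Lemma \ref{product} applies
to $p_k,p_{k+1},\dots$ with $O(\e k+T)$ in place of $T$.
\end{proof}

If \eqref{drift} holds for arbitrarily small $\e$, with $T$ depending on $\e$,
we conclude that
\begin{equation}\label{follow}
d(p_k,n\,h(p_k))=o(k),\qquad \tau(h(p_k))\ge sk-o(k).
\end{equation}
By \eqref{apart}, two such sequences at distance $o(k)$ from each other have
the same $n$.

\head{A space of quasi-isometries}
Let $Z$ be the quotient of $\cQ\times H$ by the identifications
\[
(\phi,x)\sim(g\phi\gamma^{-1},\gamma x)\qquad(g\in R,\ \gamma\in\Gamma).
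\]
The map $\phi\mapsto\phi(o)$ is proper, and $R$ acts properly and cocompactly
on $X$. So $R\backslash\cQ$ is compact and metrizable, and $Z$ is a bundle
over $\Gamma\backslash H$ with this fiber. The group $H$ acts on $Z$ by
$[\phi,x]g=[\phi,xg]$. We regard $\delta$ as a proper function on $Z$.

We need a continuous version of $h(\phi(x))$. Let $\bar h(\phi,x)$ be the
average of $h(\phi(q))$ over $q\in\Gamma o$, with weights proportional to
$\max\{0,1+\delta(x)-d(xo,q)\}$. For $z=[\phi,x]$ and $g\in H$, put
\[
\sigma(z,g)=\bar h(\phi,xg)-\bar h(\phi,x)\in\cA .
\]
This is well defined because $R$ changes heights by translations. It is
continuous and satisfies $\sigma(z,gg')=\sigma(z,g)+\sigma(zg,g')$. Moreover,
\begin{equation}\label{sigma}
\sigma(z,g)=h(\phi(xg))-h(\phi(x))+O\big(1+\delta(z)+\delta(zg)\big).
\end{equation}
In particular $\sigma(z,g)=O(1+|g|+\delta(z))$.

Let $\cP$ be the weakly compact set of probability measures $\mu$ on $Z$ with
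$\int\delta^2\,d\mu\le\int\delta^2\,dm+1$. For $a\in A$, the \emph{drift}
\[
L_\mu a=\int_Z\sigma(z,a)\,d\mu(z)
\]
is continuous in $\mu\in\cP$, by uniform integrability. Let $\cM\subseteq\cP$
be the compact set of $R$-invariant measures that project to $m$. It is
nonempty because $R$ is amenable. For $\mu\in\cM$ the map $L_\mu$ is additive
on $A$, so it extends to a linear map of $\cA$. Section 8 proves the
following.

\begin{proposition}\label{linear}
If $\mu\in\cM$ is $R$-ergodic, then $L_\mu(\cA^+)=\cA^+$.
\end{proposition}

Since $m$ is $R$-ergodic, almost all ergodic components of a measure in $\cM$
lie in $\cM$. So $L_\mu a\in\cA^+$ for all $\mu\in\cM$ and $a\in A^+$. By
compactness,
\[
s(a)=\tfrac12\min_{\mu\in\cM}\tau(L_\mu a)>0\qquad(a\in A^+).
\]
Note that $s(ab)\ge s(a)+s(b)$.

\head{From invariant measures to a given quasi-isometry}
A function on $H$ is \emph{smooth} if it is smooth in the archimedean
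variables and locally constant in the others. Fix a smooth, compactly
supported, left $\mathfrak K$-invariant probability density $\chi$ on $H$. Let
$x$ be random with this density, so that $xc_+$ has law $\nu$.

Fix $a\in A^+$. Let $f$ range over the convolutions of functions in $C_c(Z)$
with smooth compactly supported functions on $H$. These are uniformly dense in
$C_c(Z)$. A \emph{test function} is a function on $Z$ of one of the forms
\[
f(za)-f(z),\qquad f(zu)-f(z),\qquad f_0(z)-\textstyle\int f_0\,dm,
\]
where $u\in N$ and $f_0\in C_c(\Gamma\backslash H)$.

\begin{lemma}\label{lln}
Let $F$ be a test function or the function $\delta^2-\int\delta^2\,dm$. For
each $\e>0$ there is $T$ such that, for every $\phi\in\cQ$, with probability
at least $1-\e$,
\[
\Big|\sum_{i=0}^{j-1}F\big([\phi,xa^i]\big)\Big|\le\e j+T
\qquad\text{for all }j .
\]
\end{lemma}

\begin{proof}
For the first form, the sum telescopes. For functions on
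$\Gamma\backslash H$, the sum does not involve $\phi$, and we use Birkhoff's
theorem and Lemma \ref{cusp}.

Now let $F(z)=f(zu)-f(z)$. Put $F_i(x)=F([\phi,xa^i])$ and
$u_i=a^iua^{-i}$. For $k\le l$, substituting $xu_l^{-1}$ for $x$ in the first
term of $F_l$ gives
\[
\int F_kF_l\,\chi=\int f\big([\phi,xa^l]\big)
\Big((F_k\chi)(xu_l^{-1})-(F_k\chi)(x)\Big)\,dx .
\]
Here $F_k(xu_l^{-1})=F([\phi,xa^k]\,u_{l-k}^{-1})$. The elements $u_i$ tend to
$1$ exponentially fast, the density $\chi$ is smooth, and $F$ is uniformly
Lipschitz along $H$-orbits. So the integral decays exponentially in $l-k$,
uniformly in $\phi$.

Hence $S_j=\sum_{i<j}F_i$ has second moment $O(j)$. By Chebyshev's inequality,
the event $|S_{q^2}|>\e q^2/2$ has probability $O(\e^{-2}q^{-2})$, which is
summable in $q$. Since $F$ is bounded, $S_j$ changes by $O(q)$ between $q^2$
and $(q+1)^2$. The lemma follows.
\end{proof}

\begin{lemma}\label{uniform}
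For each $a\in A^+$ and $\e>0$ there is $T$ such that, for every
$\phi\in\cQ$, the sequence $p_j=\phi(xa^j)$ satisfies \eqref{drift} with
$s=s(a)$ with probability at least $1-\e$.
\end{lemma}

\begin{proof}
Suppose that $\mu\in\cP$ annihilates every test function. Then $\mu$ is
invariant under $a$ and $N$, and it projects to $m$. Its translates by
$b\in A$ have the same properties. They also have the same drift at $a$,
because
\[
\sigma(zb,a)-\sigma(z,a)=\sigma(za,b)-\sigma(z,b).
\]
Averaging them over large boxes in $A$ and passing to a limit gives a measure
in $\cM$. Hence $\tau(L_\mu a)\ge2s(a)$. By compactness of $\cP$, there are
finitely many test functions $F_1,\dots,F_q$ and a number $0<\eta\le1$ such
that, for $\mu\in\cP$,
\begin{equation}\label{finite}
\max_i\Big|\int F_i\,d\mu\Big|\le\eta\quad\Longrightarrow\quad
\tau(L_\mu a)\ge s(a).
\end{equation}

Let $\e'>0$ and write $z=[\phi,x]$. By Lemmas \ref{lln} and \ref{cusp}, there
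is $T'\ge1$ independent of $\phi$ such that the following holds with
probability at least $1-\e$. For all $j$, the number $e_j=\e'j+T'$ bounds
$\delta(za^j)$, and it bounds the sums in Lemma \ref{lln} for $F_1,\dots,F_q$
and for $\delta^2-\int\delta^2\,dm$. Then $d(p_j,p_{j+1})=O(e_j)$ by
\eqref{qi}.

If $j-k\ge2e_j/\eta$, the uniform measure on $za^k,\dots,za^{j-1}$ lies in
$\cP$ and satisfies the hypothesis of \eqref{finite}. So
$\tau(\sigma(za^k,a^{j-k}))\ge s(a)(j-k)$, and \eqref{sigma} gives
\[
\tau\big(h(p_j)-h(p_k)\big)\ge s(a)(j-k)-O(e_j).
\]
If $j-k<2e_j/\eta$, the same inequality holds because $j-k$ and $d(p_j,p_k)$
are both $O(e_j)$. The implied constants do not depend on $\e'$ or $\phi$, so
it suffices to take $\e'$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
Fix $\phi\in\cQ$. Apply Lemma \ref{uniform} with $\e=2^{-i}$ for all $i$. For
a.e.\ $x$ and every $a\in A^+$, the sequence $\phi(xa^k)$ then satisfies
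\eqref{follow} with $s=s(a)$ and some $n=n_a$. We may also assume that
$\delta(xb)=o(|b|)$ on $A$.

The element $n_a$ does not depend on $a$. Indeed, \eqref{apart} and \eqref{qi}
show that $n_a=n_b$ whenever $s(a)>\kappa\,d(ao,bo)$. For arbitrary
$a,b\in A^+$, consider the chain $a^{q-i}b^i$, $0\le i\le q$. Its steps have
length $d(ao,bo)$, while $s\ge q\min\{s(a),s(b)\}$ along it. For large $q$ we
get $n_a=n_{a^q}=n_{b^q}=n_b$. Call the common value $n$.

Thus $d(\phi(xa^k),W(nc_+))=o(k)$ for every $a\in A^+$. For each $\eta>0$,
finitely many of these directions $a$ are $\eta$-dense among the directions of
$\overline{\cA^+}$. So \eqref{qi} gives $d(\phi(p),W(nc_+))=o(|p|)$ on all of
$x\overline{\cA^+}$, and hence on $W(xc_+)$. That is, $xc_+$ is good and
$\pp(xc_+)=nc_+$. Since $xc_+$ has law $\nu$ and $n$ is measurable in $x$, the
first two assertions follow.

Finally, fix one $a\in A^+$, and let $\e=\min\{\e_0,1/2\}$ for $s=s(a)$.
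Lemma \ref{uniform} and the case $k=0$ of Lemma \ref{track} give
$d(\phi(x),n\cA)\le C_2T$ with probability at least $1/2$. The constants do
not depend on $\phi$, and $d(\phi(x),\phi(o))$ is uniformly bounded on the
support of $\chi$. This gives $D$.
\end{proof}

\section{The drift of an invariant measure}

We prove Proposition \ref{linear}. From Section 7 we use only Lemmas
\ref{product} and \ref{track} and the construction of $Z$ and $\sigma$. Let
$\mu\in\cM$ be ergodic, put $L=L_\mu$, and let $z=[\phi,x]$ denote a
$\mu$-typical point. Since $\mu$ projects to $m$, we have
$\delta(zb)=o(|b|)$ on $A$.

\head{Heights are asymptotically linear}
Let $b\in A$. By Birkhoff's theorem, $\sigma(z,b^k)/k$ has a common limit
$\ell(z)$ as $k\to+\infty$ and as $k\to-\infty$. Let $g$ lie in $A$ or in a
positive root group. Then $g_k=b^{-k}gb^k$ stays bounded in at least one of
the two directions, and
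\[
\sigma(zg,b^k)=\sigma(z,b^k)+\sigma(zb^k,g_k)-\sigma(z,g).
\]
In that direction the last two terms are $o(|k|)$, so $\ell(zg)=\ell(z)$ a.e.
By ergodicity $\ell=Lb$. Now \eqref{sigma} gives
\begin{equation}\label{slope}
h(\phi(xb^k))=k\,Lb+o(|k|)\qquad(k\to\pm\infty).
\end{equation}

\head{The map $L$ is invertible}
The points $p_j=\phi(xb^j)$ satisfy $d(p_j,p_{j+1})=o(j)$. By \eqref{slope},
Lemma \ref{product} applies to $p_0,\dots,p_k$ with $T=k|Lb|+o(k)$. Together
with \eqref{qi}, it gives
\begin{align*}
\kappa^{-1}k|b|-o(k)\le d(p_0,p_k)
&\le C_1T+|h(p_k)-h(p_0)|\\
&\le(C_1+1)\,k\,|Lb|+o(k).
\end{align*}
So $|b|\le\kappa(C_1+1)|Lb|$ on the lattice $A$, and hence on $\cA$.

\head{An invariant flat}
Since $L$ is invertible, there are elements $a\in A$ with $La\in\cA^+$. Fix
any one of them. By \eqref{slope}, the sequence $\phi(xa^k)$ satisfies
\eqref{drift} with $s=\tau(La)$ and arbitrarily small $\e$. Let $n$ be given
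by \eqref{follow}, and define the flat $\mathcal F(\phi,x)=n\cA$.

By the remark after \eqref{follow}, this flat is equivariant under the
identifications that define $Z$. The same remark shows that for $g\in R$,
\begin{equation}\label{same}
\mathcal F(\phi,xg)=\mathcal F(\phi,x)\ \text{ a.e.}\qquad
\text{if $a^{-k}ga^k$ is bounded for $k\ge0$.}
\end{equation}
This applies in particular to all $g\in A$. Let $\Delta(z)$ be the distance
from $\phi(x)$ to $\mathcal F(\phi,x)$, maximized over the finitely many
choices of a point of $\Gamma o$ nearest to $xo$. It is a finite measurable
function on $Z$.

\begin{lemma}\label{moves}
For each positive root $\alpha$ there is $u\in U_\alpha$ such that
$\mathcal F(\phi,xu)\ne\mathcal F(\phi,x)$ on a set of positive measure.
\end{lemma}

\begin{proof}
Suppose not. The height is an isometry on each flat $n\cA$. So \eqref{qi} and
\eqref{sigma} give, for each $u\in U_\alpha$ and a.e.\ $z$,
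\begin{equation}\label{small}
|u|=O\big(1+|\sigma(z,u)|+\Delta(z)+\Delta(zu)+\delta(z)+\delta(zu)\big).
\end{equation}
Take $1\ne u\in U_\alpha$ and $b\in A^+$, and put $u_k=b^{-k}ub^k$. The matrix
$u_k$ grows exponentially, so $|u_k|$ grows linearly. On the other hand, since
$u_kb^{-k}=b^{-k}u$,
\[
\sigma(z,u_k)=\sigma(z,b^{-k})+\sigma(zb^{-k},u)-\sigma(zu_k,b^{-k}).
\]
The points $z$, $zb^{-k}$ and $zu_k$ all have law $\mu$. After division by
$k$, the three terms therefore converge in measure to $-Lb$, $0$ and $Lb$. So
the right side of \eqref{small}, evaluated at $u_k$, is $o(k)$ in measure.
This is a contradiction.
\end{proof}

\head{Walls go to walls}
Let $\alpha$ be a positive root and $b\in A\cap\ker\alpha$. Suppose that $Lb$
lies on no wall. Take any $u\in U_\alpha$, and write
$\mathcal F(\phi,x)=n\cA$ and $\mathcal F(\phi,xu)=n'\cA$.

The functions $\Delta(zb^{\pm k})/k$ and $\Delta(zub^{\pm k})/k$ tend to $0$
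in measure, hence a.e.\ along a subsequence. Along it, \eqref{slope} and
\eqref{same} show that $\phi(xb^{\pm k})$ is within $o(k)$ of $n(\pm kLb)$,
and that $\phi(xub^{\pm k})$ is within $o(k)$ of $n'(\pm kLb)$. As $u$
commutes with $b$, the points $\phi(xb^{\pm k})$ and $\phi(xub^{\pm k})$ are
within $o(k)$ of each other.

By convexity of the metric, the lines $n(\mathbb R\,Lb)$ and
$n'(\mathbb R\,Lb)$ are parallel. A regular line lies in a single flat, and
that flat contains all its parallels. Thus $n\cA=n'\cA$ a.e., which
contradicts Lemma \ref{moves}.

So $L$ maps the lattice $A\cap\ker\alpha$ into the union of the walls. A
lattice is not a finite union of subgroups of smaller rank, so
$L(\ker\alpha)$ is a wall. Since $L$ is invertible and there are finitely many
walls, $L$ permutes them. Hence $L^{-1}(\cA^+)$ is an open Weyl chamber of
$\cA$.

\head{The chamber is the positive one}
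The chamber $L^{-1}(\cA^+)$ contains $a$. If $\alpha(a)\le0$ for some positive
root $\alpha$, then \eqref{same} applies to every $g\in U_\alpha$, contrary to
Lemma \ref{moves}. Therefore $a\in\cA^+$, and $L^{-1}(\cA^+)=\cA^+$. This
proves Proposition \ref{linear} and completes the proof of Theorem
\ref{main}. \qed

\end{document}
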